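\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ind}{\mathit{in}}
\newcommand{\ec}{\leftrightarrow_{\mathit{2e}}}
\newcommand{\vc}{\leftrightarrow_{\mathit{2v}}}

\begin{document}
\title{\bf On incremental 2-strong connectivity in directed graphs\\ and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two vertices of a directed graph are $2$-edge (resp., $2$-vertex) strongly connected if each reaches the other by two edge-disjoint (resp., internally vertex-disjoint) paths. The components of these relations can be computed in linear time. However, when a graph with $n$ vertices is built by $m\ge n$ edge insertions, the best known total time for maintaining them is $O(\min\{mn,n^2\log n\})$ in the edge case and $O(mn)$ in the vertex case. Here we solve both problems deterministically in $m^{1+o(1)}$ total time, which is optimal up to the $m^{o(1)}$ factor. We do so by reducing them, with polylogarithmic overhead, to the incremental maintenance of strongly connected components.

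The reduction has two ingredients: (i) a partition of the vertices, obtained by cutting the dominator tree at the bridges and splitting each piece by strong connectivity, whose sets can only merge when an edge is inserted, and (ii) an auxiliary graph of near-linear size that has these sets as its strongly connected components and is itself changed only by insertions. The same method maintains the $(k+1)$-edge strongly connected components of a $k$-edge strongly connected graph in $(km)^{1+o(1)}$ total time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about maintaining $2$-connectivity information in a directed graph (digraph) that grows by edge insertions. Two distinct vertices $u$ and $v$ are \emph{$k$-edge strongly connected} if there are $k$ edge-disjoint paths from $u$ to $v$, and $k$ edge-disjoint paths from $v$ to $u$. They are \emph{$2$-vertex strongly connected} if in each direction there are two paths that share no edge and no internal vertex. The maximal sets of pairwise related vertices are the \emph{$k$-edge} and the \emph{$2$-vertex strongly connected components}. The paths are free to leave these sets. For $k=1$ we get the usual strongly connected components (SCCs). In the \emph{incremental} problem we start with $n$ isolated vertices and receive $m$ edges, one at a time. After any insertion we may be asked whether two given vertices are related, or to list all components.

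For undirected graphs, the corresponding $2$-connectivity problems were solved in almost-linear time by Westbrook and Tarjan~\cite{WT92}. For digraphs, Georgiadis, Italiano, Laura and Parotsidis~\cite{GILP16,GILP18} gave linear-time static algorithms, based on dominator trees. Georgiadis, Italiano and Parotsidis then obtained incremental algorithms with $O(mn)$ total time, first for the edge case~\cite{GIP16} and later for the vertex case~\cite{GIP18}. These algorithms update dominator trees, a task for which there is a conditional lower bound of essentially $mn$~\cite{GHIKP17}. Georgiadis, Giannis and Italiano~\cite{GGI25} avoided dominator trees and achieved $O(n^2\log n)$ total time for the edge case. To our knowledge, no subquadratic bound was known for either problem, even when $m=O(n)$. By contrast, the SCCs can be maintained in $m^{1+o(1)}$ total time, as shown by Chen, Kyng, Liu, Meierhans and Probst Gutenberg~\cite{CKLMP24}.

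We close this gap. We maintain the $2$-edge strongly connected components in $m^{1+o(1)}$ total time, answer a query in constant time, and list the components in $O(n)$ time (Theorem~\ref{thm:edge}). We obtain the same total time in the vertex case, with $O(\log n)$ time per query and $O(n\log^4n)$ time for listing (Theorem~\ref{thm:vertex}). The algorithm of~\cite{CKLMP24} is used only as a black box.

The vertex partition that we maintain also appears in the approach of Georgiadis, Kefallinos and Kosinas~\cite{GKK23} to twinless connectivity and to orientations of mixed graphs. Building on~\cite{GILP16}, they turn a hard connectivity relation into an easier one on auxiliary graphs. These graphs are formed in two steps: the dominator tree is cut at the bridges, and the resulting graphs are split further by the so-called $S$-operation. The first step alone behaves badly under insertions, since its pieces can both merge and split. After the second step, however, the pieces can only merge. We call them \emph{cells}, and we show that all cells can be read off the SCCs of a single auxiliary graph, which needs at most four new edges for each inserted edge. Thus we keep the decomposition without ever computing a dominator tree.

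The description of minimal cuts by reachability, with respect to fixed spanning trees, is the minset-poset technique of Gabow~\cite{Gabow16}. It was used for the static $3$-edge strongly connected components in~\cite{GIK24}, and for the present problem in~\cite{GGI25}, which is the closest earlier work. The main new point here is an encoding of this reachability relation that has near-linear size and that only grows, even when SCCs merge. It uses standard jump pointers and the covering of an interval by two blocks whose length is a power of two (see~\cite{BF00}). Our treatment of the vertex case is in the spirit of the reduction of Chuzhoy and Khanna~\cite{CK09} from vertex connectivity to element connectivity.

The method also applies to the $(k+1)$-edge strongly connected components of a $k$-edge strongly connected digraph (Theorem~\ref{thm:higher}). Recent work on higher connectivity includes a static algorithm for the $(k+2)$-edge strongly connected components of such digraphs~\cite{GKKPP26}, and an incremental algorithm for the global minimum cut~\cite{SXZ26}. Under edge deletions, the $2$-edge strongly connected components can be maintained in $O(mn\log n)$ total time~\cite{GHIKP17}, and in $n^{2+o(1)}$ total time if a fixed spanning tree of the graph and one of its reverse are never touched~\cite{GGI25}. We improve the second bound to $m^{1+o(1)}$, under the same assumption. Section~\ref{sec:concluding} lists the cases that remain open.

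\section{Preliminaries}
\label{sec:preliminaries}

Digraphs may have parallel edges, but no self-loops. Logarithms are in base $2$. We assume that $m\ge n\ge3$; if $m<n$, then $m$ should be replaced by $n$ in our bounds. Let $G=(V,E)$ be a digraph. We write $G^R$ for $G$ with all edges reversed, and $G[X]$ for the subgraph induced by $X\subseteq V$. An edge $(a,b)$ has \emph{tail} $a$ and \emph{head} $b$. It \emph{enters} $X$ if $a\notin X$ and $b\in X$, and $\ind(X)$ is the number of edges that enter $X$.

We write $u\ec v$ and $u\vc v$ for $2$-edge and $2$-vertex strong connectivity, respectively. We use the following forms of Menger's theorem, for distinct vertices $u$ and $v$.
\begin{enumerate}[label=(M\arabic*)]
\item $u$ and $v$ are $k$-edge strongly connected if and only if $\ind(X)\ge k$ for every set $X$ that contains exactly one of them. Equivalently, they remain strongly connected after the deletion of any set of fewer than $k$ edges.
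\item $u\vc v$ if and only if $u$ and $v$ remain strongly connected after the deletion of at most one element of $E\cup(V\setminus\{u,v\})$.
\end{enumerate}
A path between two vertices of an SCC never leaves that SCC. Hence both relations can be studied in each SCC separately.

We rely on the following two results.

\begin{theorem}[\cite{CKLMP24,BCKLMPS24}]
\label{thm:scc}
The SCCs of a digraph with $N$ vertices can be maintained explicitly, by a deterministic algorithm with $(N+M)^{1+o(1)}$ total time, (i) under a sequence of $M$ edge insertions, starting with no edges, and (ii) under a sequence of edge deletions, starting with $M$ edges.
\end{theorem}

We let $t(N,M)$ denote the total time of an algorithm for case (i). It is not necessary to know $N$ and $M$ in advance, since we can restart with doubled estimates. Every vertex stores an integer \emph{label} that identifies its SCC. When several SCCs merge, we keep the label of a largest one, so all relabelings take $O(N\log N)$ time.

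\begin{lemma}[\cite{NSS95}]
\label{lem:universal}
Given a set $V$ of $n\geq3$ elements, one can construct deterministically, in $O(n\log n)$ time, a family $\mathcal S$ of $O(\log n)$ subsets of $V$ with the following property. For all distinct $u,v,x\in V$, some $S\in\mathcal S$ contains $x$ and contains neither $u$ nor $v$.
\end{lemma}

Any $(n,3)$-universal family has this property.

\section{Reduction to the maintenance of the $2$-edge strongly connected components}
\label{sec:reduction}

By \emph{splitting} a vertex $x$ we mean that $x$ is replaced by two vertices $x^-,x^+$ and an edge $(x^-,x^+)$. The edges with head $x$ get head $x^-$, and the edges with tail $x$ get tail $x^+$. For $S\subseteq V$, let $G_{[S]}$ be the result of splitting all vertices of $S$. Algorithm~\ref{alg:vertex} reduces the vertex case to $O(\log n)$ instances of the edge case, each with at most $2n$ vertices and $m+n$ edges.

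\medskip
\begin{algorithm}[H]
\caption{\textsf{Answering $2$-vertex strong connectivity queries under edge insertions}}
\label{alg:vertex}
\DontPrintSemicolon
construct the family $\mathcal S$ of Lemma~\ref{lem:universal}, and initialize $G_{[S]}$ for every $S\in\mathcal S$\;
when an edge is inserted into $G$, insert the corresponding edge into every $G_{[S]}$\;
on a query $(u,v)$, answer ``yes'' if and only if $u\ec v$ in $G_{[S]}$ for every $S\in\mathcal S$ with $u,v\notin S$\;
\end{algorithm}
\medskip

\begin{proposition}
\label{prop:reduction}
Algorithm~\ref{alg:vertex} is correct.
\end{proposition}
\begin{proof}
Let $u,v\notin S$. The simple paths between $u$ and $v$ in $G$ correspond bijectively to those in $G_{[S]}$. Under this correspondence, a path of $G$ visits $x\in S$ exactly when its image uses $(x^-,x^+)$. By (M1), we therefore have $u\ec v$ in $G_{[S]}$ if and only if $u$ and $v$ remain strongly connected in $G$ after the deletion of at most one element of $E\cup S$.

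By Lemma~\ref{lem:universal}, at least one set of $\mathcal S$ avoids both $u$ and $v$, and the union of all such sets is $V\setminus\{u,v\}$. Thus the answer is ``yes'' exactly when the condition in (M2) holds.
\end{proof}

It remains to deal with the edge case. This is the subject of the next two sections.

\section{Connectivity-preserving auxiliary graphs}
\label{sec:auxiliary}

Throughout this section, $G=(V,E)$ is strongly connected and $s\in V$ is a fixed start vertex. We write $G_s$ for $G$ viewed as a flow graph with start vertex $s$.

\subsection{Flow graphs, dominator trees and cells}
\label{sec:cells}

A vertex $x$ \emph{dominates} $v$ if $x$ lies on every path from $s$ to $v$. The dominators of $v$ are its ancestors, including $v$ itself, in the \emph{dominator tree}. Let $d(v)$ be the parent of $v\ne s$ in this tree, and let $D(v)$ be the set of vertices dominated by $v$. An edge $(x,y)$ is a \emph{bridge} of $G_s$ if it lies on every path from $s$ to $y$. In that case $x=d(y)$, and $y$ is called \emph{marked}. We need two standard facts about a marked vertex $r$ (see~\cite{GILP16,GKK23}): the bridge $(d(r),r)$ is the only edge that enters $D(r)$, and $r$ reaches all vertices of $G[D(r)]$.

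Let $T(s)$ be the set of vertices that have no marked dominator. For a marked vertex $r$, let $T(r)$ be the set of vertices whose deepest marked dominator is $r$. We refine this partition of $V$ into the \emph{cells} of $G_s$, as follows. The set $T(s)$ is a cell. For a marked $r$, two vertices of $T(r)$ are in the same cell if they are strongly connected in $G[D(r)]$.

\begin{remark}\normalfont
In~\cite{GKK23}, $T(r)$ is the set of ordinary vertices of an auxiliary graph $H(G_s,r)$. The $S$-operation splits a graph according to the SCCs that remain after the deletion of a bridge. The cells inside $T(r)$ are the groups into which $T(r)$ is divided when this operation is applied to $H(G_s,r)$ and $(d(r),r)$.
\end{remark}

A \emph{$1$-in set} of $G_s$ is a set $X\subseteq V\setminus\{s\}$ with $\ind(X)=1$. The next lemma describes the cells without reference to dominators.

\begin{lemma}
\label{lem:cells}
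Two vertices are in the same cell of $G_s$ if and only if they belong to the same $1$-in sets of $G_s$.
\end{lemma}
\begin{proof}
Let $X$ be a $1$-in set, and let $(x,y)$ be the edge that enters it. Every path from $s$ to a vertex of $X$ uses $(x,y)$. Hence $y$ is marked, $x=d(y)$, and $y$ dominates all vertices of $X$. In particular, no vertex of $T(s)$ belongs to a $1$-in set.

Now let $v\in T(r)$, where $r$ is marked, and let $M(v)$ be the set of vertices that reach $v$ in $G[D(r)]$. An edge that enters $M(v)$ cannot have its tail in $D(r)$, so it must be $(d(r),r)$. This edge does enter $M(v)$, because $r\in M(v)$. Thus $M(v)$ is a $1$-in set.

Let $X$ be any $1$-in set that contains $v$, with entering edge $(x,y)$. Then $y$ is a marked dominator of $v$, so it dominates $r$. Therefore $x=d(y)\notin D(r)$, and no path of $G[D(r)]$ enters $X$. It follows that $M(v)\subseteq X$. So $M(v)$ is the smallest $1$-in set that contains $v$.

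Consequently, $u$ and $v$ belong to the same $1$-in sets if and only if both are in $T(s)$, or neither is and $M(u)=M(v)$. The edge that enters $M(v)$ determines $r$. Hence $M(u)=M(v)$ holds exactly when $u$ and $v$ lie in the same set $T(r)$ and reach each other in $G[D(r)]$.
\end{proof}

\begin{proposition}
\label{prop:two-directions}
For distinct vertices $u$ and $v$, we have $u\ec v$ if and only if $u$ and $v$ are in the same cell of $G_s$ and in the same cell of $G^R_s$.
\end{proposition}
\begin{proof}
Since $G$ is strongly connected, (M1) shows that $u\ec v$ fails exactly when some set $X$ with $\ind(X)=1$ contains exactly one of $u,v$. If $s\notin X$, the condition $\ind(X)=1$ says that $X$ is a $1$-in set of $G_s$. If $s\in X$, it says that $V\setminus X$ is a $1$-in set of $G^R_s$. Now apply Lemma~\ref{lem:cells} to $G_s$ and to $G^R_s$.
\end{proof}

Inserting an edge into $G$ cannot create a $1$-in set. So, by Lemma~\ref{lem:cells}, cells can only merge. The sets $T(r)$ do not have this property. For example, take the edges $(s,r)$ and $(u,s)$, together with two copies of $(r,u)$. Then $T(r)=\{r,u\}$, and the insertion of $(s,u)$ moves $u$, but not $r$, to $T(s)$.

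\subsection{Construction of auxiliary graphs}
\label{sec:construction}

Let $F$ be any spanning tree of $G$ that is rooted at $s$ and has its edges directed away from $s$. The other edges of $G$ are called \emph{non-tree} edges. Let $\delta(v)$ be the depth of $v$ in $F$, where $\delta(s)=0$. Let $F[a,b]$ be the vertex set of the tree path between $a$ and $b$, with directions ignored.

For $v\in V$ and $i\ge0$ with $2^i\le\delta(v)+1$, the \emph{segment} $\langle v,i\rangle$ consists of the first $2^i$ vertices on the way from $v$ up to $s$. We identify $\langle v,0\rangle$ with $v$. For $i\ge1$, the two \emph{halves} of $\langle v,i\rangle$ are $\langle v,i-1\rangle$ and $\langle w,i-1\rangle$, where $w$ is the ancestor of $v$ at distance $2^{i-1}$.

A path of $\ell$ vertices between a vertex and one of its ancestors is the union of two, possibly overlapping, segments of $2^{\lfloor\log\ell\rfloor}$ vertices: the lowest and the highest one that fit in it. We apply this to the paths from $a$ and from $b$ to their nearest common ancestor. This gives at most four segments whose union is $F[a,b]$, which we call the \emph{cover} of $F[a,b]$.

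The \emph{auxiliary graph} $A(G,F)$ has one vertex for every segment. The vertices of $V$ are \emph{ordinary}, and the segments $\langle v,i\rangle$ with $i\ge1$ are \emph{auxiliary}. The edges are the following, with self-loops omitted:
\begin{enumerate}[label=(\roman*)]
\item an edge from every auxiliary vertex to each of its two halves;
\item an edge from $s$ to every other ordinary vertex;
\item for every non-tree edge $(a,b)$, an edge from $b$ to each segment in the cover of $F[a,b]$.
\end{enumerate}
We say that the edges in (iii) are \emph{generated} by $(a,b)$. For $v\in V$, let $R(v)$ be the set of ordinary vertices that are reachable from $v$ in $A(G,F)$.

\begin{lemma}
\label{lem:reach}
If $v$ belongs to some $1$-in set of $G_s$, then $R(v)$ is the smallest $1$-in set that contains $v$. Otherwise, $R(v)=V$.
\end{lemma}
\begin{proof}
Only edges of type (i) leave an auxiliary vertex, and the ordinary vertices reached from it by such edges are precisely the members of its segment. Hence $R(v)$ is the smallest set $R\subseteq V$ that contains $v$ and satisfies the following two rules:
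\begin{enumerate}[label=(\arabic*)]
\item if $s\in R$, then $R=V$;
\item if $(a,b)$ is a non-tree edge and $b\in R$, then $F[a,b]\subseteq R$.
\end{enumerate}

Let $X$ be a $1$-in set that contains $v$. Since $s\notin X$, each connected component of the forest induced by $X$ in $F$ has exactly one entering tree edge, and this edge enters $X$. As $\ind(X)=1$, the set $X$ induces a subtree of $F$, and no non-tree edge enters $X$. So, if $(a,b)$ is a non-tree edge with $b\in X$, then $a\in X$ and $F[a,b]\subseteq X$. Thus $X$ satisfies (2), and it satisfies (1) vacuously. We conclude that $R(v)\subseteq X$.

Conversely, suppose that $s\notin R(v)$. Then $R(v)$ is obtained from $\{v\}$ by repeated applications of (2). Each application adds a tree path through a vertex that is already present. Hence $R(v)$ induces a subtree of $F$ that avoids $s$, and exactly one tree edge enters it. By (2), no non-tree edge enters it. So $R(v)$ is a $1$-in set.

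Now, if $v$ belongs to a $1$-in set, the first part gives $s\notin R(v)$, and the two parts together show that $R(v)$ is the smallest such set. If $v$ belongs to no $1$-in set, the second part gives $s\in R(v)$, and so $R(v)=V$.
\end{proof}

\begin{proposition}
\label{prop:aux}
Two vertices of $G$ are in the same cell of $G_s$ if and only if they are strongly connected in $A(G,F)$.
\end{proposition}
\begin{proof}
The vertices $u$ and $v$ are strongly connected in $A(G,F)$ if and only if $R(u)=R(v)$. By Lemma~\ref{lem:reach}, this holds if and only if they belong to the same $1$-in sets. Now apply Lemma~\ref{lem:cells}.
\end{proof}

Notice that Proposition~\ref{prop:aux} holds for every choice of $F$. This means that we never have to repair the tree. The next lemma shows that the auxiliary graph can grow along with it. We regard the construction of $A(G,F)$ as defined also at intermediate stages, at which $G$ is spanned by $F$ but need not be strongly connected.

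\begin{lemma}
\label{lem:growth}
Suppose that $G$ never has more than $n$ vertices. Then each of the following operations can be carried out on $A(G,F)$ in $O(\log n)$ time, without removing any vertex or edge.
\begin{enumerate}[label=(\arabic*)]
\item Add a new vertex to $G$, attached by one edge as a leaf of $F$. This adds $O(\log n)$ vertices and edges to $A(G,F)$.
\item Add a non-tree edge to $G$. This adds at most four edges to $A(G,F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Neither operation changes the ancestors of an existing vertex, so all existing segments and covers stay the same. Every vertex stores its depth and its ancestors at distances $1,2,4,\ldots$ For a new leaf $v$, each of these pointers is obtained in constant time from the previous one. We then create the segments $\langle v,i\rangle$, their edges of type (i), and the edge $(s,v)$. For a new non-tree edge $(a,b)$, the pointers give the nearest common ancestor of $a$ and $b$, and any ancestor at a specified depth, in $O(\log n)$ time. This determines the cover of $F[a,b]$.
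\end{proof}

\section{Maintaining $2$-edge strongly connected components}
\label{sec:maintaining}

Now let $G$ be an arbitrary incremental digraph. We maintain its SCCs by Theorem~\ref{thm:scc}. For every SCC we keep two spanning trees and the two corresponding auxiliary graphs. When SCCs merge, we extend the structures of a largest one and abandon the others.

\subsection{Maintaining the spanning trees}
\label{sec:trees}

An insertion that changes the SCCs merges some components $C_1,\ldots,C_j$ into a single component $C$. Let $C_1$ be one of them with the maximum number of vertices. We say that the vertices of $W=C\setminus C_1$ \emph{move}. The following lemma is stated for a general digraph $H$, because we will use it twice.

\begin{lemma}
\label{lem:trees}
Let $H$ be a digraph with $N$ vertices that undergoes $M$ edge insertions, and whose SCCs are maintained. In $O((N+M)\log N)$ additional time we can maintain, for every SCC $C$, a vertex $s_C\in C$ and spanning trees $F(C)$ of $H[C]$ and $F^R(C)$ of $H[C]^R$, both directed away from $s_C$, with the following properties.
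\begin{enumerate}[label=(\arabic*)]
\item The trees change only at merges. At a merge, $F(C)$ and $F^R(C)$ are obtained from $F(C_1)$ and $F^R(C_1)$, respectively, by adding the vertices of $W$ as leaves, one at a time.
\item Every vertex moves at most $\log N$ times, and at most $2N\log N$ edges ever appear in the trees.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially, every vertex forms a trivial tree. At a merge we set $s_C=s_{C_1}$ and scan the edges incident to $W$. Every $w\in W$ is reachable from $C_1$ in $H[C]$, and such a path stays inside $W$ after its last vertex in $C_1$. Hence a search that starts from the edges going from $C_1$ to $W$, and continues only inside $W$, visits all of $W$. We attach each vertex as a leaf by the edge through which it is first reached. We do the same in the reverse graph. The time spent is linear in $|W|$ and in the number of edges incident to $W$.

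When a vertex moves, the size of its SCC at least doubles. So it moves at most $\log N$ times, and each move accounts for two new tree edges. An edge is scanned only when one of its endpoints moves, which gives the time bound.
\end{proof}

\subsection{Maintaining the auxiliary graphs}
\label{sec:update}

We apply Lemma~\ref{lem:trees} to $G$. For an SCC $C$ of $G$, let
\[
A(C)=A(G[C],F(C))\qquad\text{and}\qquad A^R(C)=A(G[C]^R,F^R(C)).
\]
All these graphs are stored as vertex-disjoint parts of a single digraph $\mathcal A$, whose SCCs are maintained by a second instance of Theorem~\ref{thm:scc}. New vertices of $\mathcal A$ are taken from a pool of isolated vertices. Abandoned parts stay in $\mathcal A$, but no edge is ever attached to them again. Every $v\in V$ points to its two \emph{current copies}, which are its ordinary vertices in $A(C)$ and $A^R(C)$, where $C$ is its SCC.

To \emph{process} an edge $(x,y)$ of $G[C]$ means the following. If $(x,y)$ is not in $F(C)$, we add the edges that it generates to $A(C)$. If its reversal $(y,x)$ is not in $F^R(C)$, we add the edges that this reversal generates to $A^R(C)$. Algorithm~\ref{alg:insert} shows how an insertion is handled.

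\medskip
\begin{algorithm}[H]
\caption{\textsf{Update the auxiliary graphs after the insertion of an edge $(a,b)$}}
\label{alg:insert}
\DontPrintSemicolon
insert $(a,b)$ into $G$, and update the SCCs of $G$ and their trees\;
\uIf{components $C_1,\ldots,C_j$ merged into $C$, and $W=C\setminus C_1$ is the set that moved}{
  abandon $A(C_i)$ and $A^R(C_i)$ for $2\le i\le j$, and rename $A(C_1),A^R(C_1)$ as $A(C),A^R(C)$\;
  add new copies of the vertices of $W$ to $A(C)$ and $A^R(C)$ by Lemma~\ref{lem:growth}(1), in the order in which they were attached to $F(C)$ and $F^R(C)$, respectively\;
  process every edge of $G[C]$ that has an endpoint in $W$\;
}
\ElseIf{$a$ and $b$ are in the same SCC}{
  process $(a,b)$\;
}
pass the new edges of $\mathcal A$, one at a time, to the algorithm that maintains the SCCs of $\mathcal A$\;
\end{algorithm}
\medskip

\begin{proposition}
\label{prop:update}
Algorithm~\ref{alg:insert} correctly maintains $A(C)$ and $A^R(C)$ for every SCC $C$ of $G$. Over all insertions, $\mathcal A$ receives $N=O(n\log^2n)$ vertices and $M=O(m\log n+n\log^2n)$ edges. Apart from the two instances of Theorem~\ref{thm:scc}, the total time is $O(m\log^3n)$.
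\end{proposition}
\begin{proof}
Suppose first that no merge occurs. If $a$ and $b$ are in different SCCs, then no graph $G[C]$ changes. Otherwise, $(a,b)$ is a new non-tree edge of one graph $G[C]$, and Lemma~\ref{lem:growth}(2) applies in both directions.

Now suppose that a merge occurs. The endpoints of the new edge were in different SCCs, so at least one of them is in $W$. Hence $G[C_1]$ is unchanged, and $G[C]$ consists of $G[C_1]$, the vertices of $W$, and the edges of $G[C]$ with an endpoint in $W$. By Lemma~\ref{lem:trees}(1), the pair $(G[C],F(C))$ is obtained from $(G[C_1],F(C_1))$ by adding leaves and then adding non-tree edges. The same is true in the reverse graph. These are exactly the operations of Lemma~\ref{lem:growth} that the algorithm performs.

A vertex receives two copies at the start and two more at each move. By Lemma~\ref{lem:trees}(2), there are $O(n\log n)$ copies in total, and each of them contributes $O(\log n)$ vertices and edges. An edge of $G$ is processed only when it is inserted or when one of its endpoints moves. This happens at most $1+2\log n$ times, and each time at most eight edges are generated. The bounds on $N$ and $M$ follow. Each of these operations takes $O(\log n)$ time, and the labels of $\mathcal A$ cost $O(N\log N)=O(n\log^3n)$ time.
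\end{proof}

To answer a query $(u,v)$, we compare the labels in $\mathcal A$ of the current copies of $u$ and $v$, once for each direction. If $u$ and $v$ are in different SCCs of $G$, their copies lie in different parts of $\mathcal A$, and the labels differ. If they are in the same SCC, then by Propositions~\ref{prop:two-directions} and~\ref{prop:aux} both comparisons succeed exactly when $u\ec v$. To list the components, we sort the vertices by their pairs of labels. The labels are integers bounded by a polynomial in $n$, so radix sort takes $O(n)$ time. Thus we have:

\begin{theorem}
\label{thm:edge}
The $2$-edge strongly connected components of a digraph with $n$ vertices can be maintained deterministically under $m$ edge insertions in total time
\[
O\bigl(t(n,m)+t(N,M)+m\log^3n\bigr)=m^{1+o(1)},
\]
where $N=O(n\log^2n)$ and $M=O(m\log n+n\log^2n)$. At any time, we can test whether two vertices are $2$-edge strongly connected in $O(1)$ time, and list all components in $O(n)$ time.
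\end{theorem}

There is also a reduction in the other direction: if every edge is inserted twice, the $2$-edge strongly connected components are the SCCs. So the two incremental problems are equivalent, up to polylogarithmic factors in the size of the instance.

\subsection{Maintaining a sparse certificate}
\label{sec:certificate}

Algorithm~\ref{alg:vertex} answers queries, but it does not list the $2$-vertex strongly connected components. For this we maintain a sparse subgraph that has the same components.

We apply Lemma~\ref{lem:trees} a second time, now to $\mathcal A$. Call an edge of $G$ or of $\mathcal A$ \emph{used} if it, or its reversal, has ever appeared in one of the trees maintained for that graph. Let $K\subseteq E$ consist of the used edges of $G$, together with every edge of $G$ that generated, in either direction, a used edge of $\mathcal A$.

\begin{proposition}
\label{prop:certificate}
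The set $K$ has $O(n\log^3n)$ edges and can be maintained in $O(m\log^3n)$ additional time. At all times, $G'=(V,K)$ has the same $2$-edge strongly connected components as $G$.
\end{proposition}
\begin{proof}
Every edge of type (iii) stores the edge of $G$ that generated it. By Lemma~\ref{lem:trees}, there are $O(n\log n+N\log N)$ used edges, and they are found in $O((N+M)\log N)$ time. This gives the size and time bounds.

The graph $G'$ contains both trees of every SCC $C$ of $G$. Hence it has the same SCCs as $G$, and $F(C)$ is a spanning tree of $G'[C]$. The graph $A(G'[C],F(C))$ is a spanning subgraph of $A(C)$. It contains all edges of types (i) and (ii), and by the definition of $K$ it contains all used edges of type (iii). The used edges keep every SCC of $A(C)$ strongly connected, so the two auxiliary graphs have the same SCCs. The same argument applies to $A^R(C)$. The claim now follows from Propositions~\ref{prop:two-directions} and~\ref{prop:aux}, applied to $G[C]$ and to $G'[C]$.
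\end{proof}

Now we run Algorithm~\ref{alg:vertex}, using Theorem~\ref{thm:edge} for every graph $G_{[S]}$. Let $K_S$ be the certificate of $G_{[S]}$. Let $G''$ be the spanning subgraph of $G$ formed by the edges that correspond to an edge of some $K_S$. It has $O(n\log^4n)$ edges.

For every $S\in\mathcal S$, the graph $G''_{[S]}$ contains $K_S$ and is contained in $G_{[S]}$. So it has the same $2$-edge strongly connected components as $G_{[S]}$. By Proposition~\ref{prop:reduction}, applied to $G$ and to $G''$ with the same family $\mathcal S$, the relation $\vc$ is the same in these two graphs. We can therefore list the components of $G$ by running the linear-time static algorithm of~\cite{GILP18} on $G''$. (Parallel edges can first be subdivided, which does not affect $\vc$ on $V$.) This proves our second main result.

\begin{theorem}
\label{thm:vertex}
A digraph with $n$ vertices can be maintained deterministically under $m$ edge insertions in $m^{1+o(1)}$ total time, so that at any time we can test whether two vertices are $2$-vertex strongly connected in $O(\log n)$ time, and list all $2$-vertex strongly connected components in $O(n\log^4n)$ time.
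\end{theorem}

\section{Higher connectivity and edge deletions}
\label{sec:higher}

Let $G$ be $k$-edge strongly connected, i.e., $\ind(X)\ge k$ for every nonempty proper subset $X$ of $V$, and fix a start vertex $s$. A \emph{$k$-in set} is a set $X\subseteq V\setminus\{s\}$ with $\ind(X)=k$.

A \emph{complete $k$-intersection} consists of $k$ edge-disjoint subgraphs $F_1,\ldots,F_k$ of $G$ with two properties. Each $F_i$ is a spanning tree when directions are ignored, and in their union $s$ has in-degree $0$ and every other vertex has in-degree $k$. Gabow~\cite{Gabow95} showed that a complete $k$-intersection exists in such a graph, and can be computed in $O(km\log n)$ time. The edges in none of the $F_i$ are now the \emph{non-tree} edges.

We root every $F_i$ at $s$ and define its segments as in Section~\ref{sec:construction}, except that a segment now consists of $2^j$ consecutive \emph{edges} on the way from a vertex up to $s$. The edge set of any path of $F_i$ is again covered by at most four segments.

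The auxiliary graph $A_k$ contains the vertices of $V$, a vertex $\langle e\rangle$ for every edge $e$ of $G$, and a vertex for every segment with more than one edge. A segment with a single edge $e$ is identified with $\langle e\rangle$. The edges of $A_k$ are the following, with self-loops omitted:
\begin{enumerate}[label=(\roman*)]
\item an edge from every segment with more than one edge to each of its halves;
\item an edge from $s$ to every other vertex of $V$;
\item an edge from $b$ to $\langle e\rangle$, for every non-tree edge $e$ with head $b$;
\item for every edge $e=(a,b)$ of $G$, edges from $\langle e\rangle$ to $a$, to $b$, and to the segments that cover the path between $a$ and $b$ in each $F_i$.
\end{enumerate}
Thus $A_k$ has size $O(km+kn\log n)$. As before, $R(v)$ is the set of vertices of $V$ that are reachable from $v$.

\begin{lemma}
\label{lem:reach-k}
If $v$ belongs to some $k$-in set, then $R(v)$ is the smallest $k$-in set that contains $v$. Otherwise, $R(v)=V$.
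\end{lemma}
\begin{proof}
Let $\emptyset\ne X\subseteq V\setminus\{s\}$, and let $c_i\geq1$ be the number of connected components that $X$ induces in $F_i$. Exactly $k|X|$ tree edges have their head in $X$, and $\sum_i(|X|-c_i)$ of them also have their tail in $X$. So $\sum_ic_i$ tree edges enter $X$. Hence $X$ is a $k$-in set if and only if it induces a subtree of every $F_i$ and no non-tree edge enters it.

Let $X$ be a $k$-in set that contains $v$. Consider the vertices of $A_k$ that are either members of $X$, or represent an edge of $G[X]$, or represent a segment made of such edges. By the characterization above, no edge of $A_k$ leaves this collection. Hence $R(v)\subseteq X$.

Conversely, suppose that $s\notin R(v)$, and let $Q$ be the set of edges $e$ for which $\langle e\rangle$ is reachable from $v$. The endpoints of the edges of $Q$ are in $R(v)$, and every vertex of $R(v)\setminus\{v\}$ is such an endpoint. Moreover, along with any edge, $Q$ contains the path between its endpoints in every $F_i$.

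We claim that every $e\in Q$ is connected to $v$ by edges of $Q$, with directions ignored. We use induction on the distance from $v$ to $\langle e\rangle$ in $A_k$. A shortest path arrives at $\langle e\rangle$ in one of two ways. It may come from the head of $e$, which is either $v$ or an endpoint of an edge of $Q$ at a smaller distance. Or it may come, through segments, from a vertex $\langle e'\rangle$ at a smaller distance, in which case $e$ lies on a path of edges of $Q$ that joins the endpoints of $e'$. The claim follows in both cases.

So the graph $(R(v),Q)$ is connected. Replacing each of its edges by the corresponding path of $F_i$, we see that $R(v)$ induces a subtree of $F_i$, for every $i$. Every non-tree edge with its head in $R(v)$ belongs to $Q$, and therefore does not enter $R(v)$. Thus $R(v)$ is a $k$-in set. If instead $s\in R(v)$, then $R(v)=V$, and the lemma follows as in the proof of Lemma~\ref{lem:reach}.
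\end{proof}

\begin{theorem}
\label{thm:higher}
Let $G$ be a $k$-edge strongly connected digraph, and fix complete $k$-intersections of $G$ and of $G^R$ with the same start vertex. The $(k+1)$-edge strongly connected components of $G$ can be maintained deterministically, with $O(1)$ time per query and $(km)^{1+o(1)}$ total time,
\begin{enumerate}[label=(\roman*)]
\item under any sequence of edge insertions, where $m$ is the final number of edges, and
\item under any sequence of deletions of edges outside the two $k$-intersections, where $m$ is the initial number of edges.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases the two $k$-intersections remain in the graph. So the graph remains $k$-edge strongly connected, by the count at the beginning of the proof of Lemma~\ref{lem:reach-k}. By (M1), two vertices fail to be $(k+1)$-edge strongly connected exactly when some $k$-in set of $G$ or of $G^R$ contains exactly one of them. By Lemma~\ref{lem:reach-k}, this happens exactly when they are in different SCCs of the auxiliary graph of $G$ or of the auxiliary graph of $G^R$.

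Inserting or deleting a non-tree edge $e$ inserts or deletes only the $O(k)$ edges incident to $\langle e\rangle$, and these are found in $O(k\log n)$ time. Since $m\ge kn$, the auxiliary graphs have size $O(km+m\log n)$. Now apply the appropriate part of Theorem~\ref{thm:scc}.
\end{proof}

For $k=1$, part (ii) is the decremental setting of~\cite{GGI25}, with $m^{1+o(1)}$ in place of $n^{2+o(1)}$.

\section{Concluding remarks}
\label{sec:concluding}

We showed that $2$-edge and $2$-vertex strong connectivity can be maintained under edge insertions in almost-linear total time. The only step that takes more than near-linear time is the maintenance of SCCs, so any improvement for that problem carries over. There is no conflict with the lower bound for dominator trees, since we record which vertices share a cell, but not which bridge enters it. For the same reason, our data structures do not return a separating edge or vertex when the answer to a query is negative.

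Two restrictions in Theorem~\ref{thm:higher} remain. Part (ii) does not allow tree edges to be deleted, and we do not know an almost-linear bound for arbitrary deletions. Also, for $k\ge2$ the whole graph must be $k$-edge strongly connected, so the incremental problem for the $3$-edge strongly connected components of a general digraph is left open.

Finally, it would be interesting to maintain the $2$-edge twinless strongly connected components within the same bound. By the reduction in~\cite{GKK23}, this would give an incremental algorithm for the edge-resilient strongly orientable blocks of a mixed graph.

\end{document}
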